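\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PGL}{\mathrm{PGL}}

\title[Moduli of rank two aCM bundles via matrices]{Moduli spaces of rank two aCM bundles on $\bP^1\times\bP^1\times\bP^1$ via $4\times2$ matrices}
\author{Claude}
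\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Casnati, Faenzi and Malaspina on the stability and the moduli of rank $2$ aCM bundles on the Segre threefold $\bP^1\times\bP^1\times\bP^1\subseteq\bP^7$. The proof uses neither Hilbert schemes of curves nor the earlier classification of these bundles. It also identifies the two moduli spaces which they proved to be unirational, and shows that both are rational.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $0$. A vector bundle $\cE$ on a smooth variety $F\subseteq\bP^N$ with hyperplane class $h$ is \emph{arithmetically Cohen--Macaulay} (aCM) if no twist $\cE(th)$ has intermediate cohomology. It is \emph{initialized} if $h^0(\cE)\ne0$ and $h^0(\cE(-h))=0$.

After projective spaces and quadrics, where aCM bundles are described by the theorems of Horrocks and Kn\"orrer, the next Fano varieties to consider are the del Pezzo ones. Arrondo and Costa \cite{AC} classified rank $2$ aCM bundles on del Pezzo threefolds of Picard number $1$. Casnati, Faenzi and Malaspina treated $F:=\bP^1\times\bP^1\times\bP^1\subseteq\bP^7$, classifying the bundles in \cite{CFM1} and describing their moduli in \cite{CFM2}. Our purpose is to give a simpler proof of the two theorems of \cite{CFM2}.

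Let $h_1,h_2,h_3$ be the classes of the fibres of the three projections, so that $h=h_1+h_2+h_3$. We write a divisor class $\sum d_ih_i$ as $(d_1,d_2,d_3)$, and the Chern classes of a bundle as
\[
c_1=(\alpha_1,\alpha_2,\alpha_3),\qquad c_2=(\beta_1,\beta_2,\beta_3):=\beta_1h_2h_3+\beta_2h_1h_3+\beta_3h_1h_2 .
\]
Stability always refers to $h$.

\begin{thmA}
Let $\cE$ be a rank $2$ aCM bundle on $F$ which is initialized and indecomposable.
\begin{enumerate}
\item For $c_1=0$, the bundle $\cE$ is strictly $\mu$--semistable.
\item For $c_1=(0,0,1)$ or $(2,2,1)$, it is $\mu$--stable.
\item For $c_1=(2,2,2)$, it fails to be $\mu$--stable exactly when, after permuting the factors of $F$, it is an extension
\begin{equation}\label{ext222}
0\longrightarrow\cO_F(2,0,1)\longrightarrow\cE\longrightarrow\cO_F(0,2,1)\longrightarrow0 .
\end{equation}
\item For $c_1=(1,2,3)$, it fails to be $\mu$--stable exactly when it is an extension
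\begin{equation}\label{ext123}
0\longrightarrow\cO_F(1,0,2)\longrightarrow\cE\longrightarrow\cO_F(0,2,1)\longrightarrow0 .
\end{equation}
\end{enumerate}
The extensions \eqref{ext222} and \eqref{ext123} are strictly semistable.
\end{thmA}

Let $\cM(c_1,c_2)$ be the locus, in the moduli space of semistable sheaves, of the $S$--equivalence classes of indecomposable, initialized, semistable aCM bundles of rank $2$ with Chern classes $c_1,c_2$. The main result is the following, where $\Delta$ is the diagonal of $\bP^1\times\bP^1$.

\begin{thmB}
Let $c_1$ be $(0,0,1)$, $(2,2,1)$, $(1,2,3)$ or $(2,2,2)$. Then $\cM(c_1,c_2)$ is an open subscheme of the moduli space of semistable sheaves. It is non--empty exactly in the cases below, and it is then irreducible.
\begin{enumerate}
\item For $c_1=(0,0,1)$ and $c_2=(1,0,0)$ or $(0,1,0)$, and for $c_1=(2,2,1)$ and $c_2=(2,1,2)$ or $(1,2,2)$, it is isomorphic to $\bP^1$.
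\item Let $c_1=(1,2,3)$.

For $c_2=(4,1,2)$ it is one point, the class of all the strictly semistable bundles with this $c_1$.

For $c_2=(3,3,1)$ it consists of stable bundles and is isomorphic to $\PGL_2$. In particular it is smooth and rational of dimension $3$.
\item Let $c_1=(2,2,2)$, and consider $c_2$ up to permutations.

For $c_2=(2,2,4)$ it is rational of dimension $5$. The strictly semistable bundles give exactly one point. All the other points are smooth and correspond to stable bundles.

For $c_2=(2,3,3)$ it consists of stable bundles and is isomorphic to $\PGL_2\times((\bP^1\times\bP^1)\setminus\Delta)$. In particular it is smooth and rational of dimension $5$.
\end{enumerate}
\end{thmB}

The two isomorphisms involving $\PGL_2$ sharpen \cite{CFM2}, where those spaces are shown to be smooth and unirational.

The proof in \cite{CFM2} starts from the classification \cite{CFM1}. It studies the Hilbert schemes of lines, rational septics and elliptic octics in $F$, maps them onto the moduli spaces by a relative Hartshorne--Serre construction, and takes the rationality in (3) from \cite{Sob}. None of these ingredients is needed here. In particular we use no result of \cite{CFM1} or \cite{CFM2}. (That no other $c_1$ occurs, up to permutations, is proved in \cite{CFM1}; it is not part of Theorems A and B.)

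Instead, for $c_1=(1,2,3)$ and $(2,2,2)$, Beilinson's resolution of the diagonal \cite{Be} presents every bundle as the cokernel of a $4\times2$ matrix of linear forms. The matrix has one of four shapes, which gives the list of second Chern classes. Row and column operations then give the moduli spaces.

The resolution itself is of a known kind. The closest earlier work is by Antonelli and Malaspina: for $c_1=(2,2,2)$ our resolution is a twist of the charge $2$ case of their instanton monad \cite[Theorem 1.1(i)]{AM}, and Lemma \ref{lVanishing} is their argument with Euler sequences. They take the description of the charge $2$ bundles from the work of Casnati, Faenzi and Malaspina. Beilinson resolutions of Ulrich bundles on Segre--Veronese varieties are studied in \cite{Mal}, and some of the results of \cite{CFM2} are recovered in \cite{FFMP} in a study of threefold scrolls. What we add is the observation that the resolution can replace both the classification and the geometry of curves, together with the normal forms of the matrices. Other borrowed ideas are credited where they appear.

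Section \ref{sGeneral} contains the preliminaries and Section \ref{sStability} proves Theorem A. The matrices are constructed in Section \ref{sResolution}. Theorem B is proved in Sections \ref{sUlrich}, \ref{sNonUlrich} and \ref{sRational}.

\section{Generalities on aCM and semistable bundles}\label{sGeneral}

For $D=(d_1,d_2,d_3)$ put $\delta(D):=d_1+d_2+d_3=Dh^2/2$, and write $D\ge0$ if every $d_i\ge0$. Thus $\mu(\cO_F(D))=2\delta(D)$, while a rank $2$ bundle $\cE$ has slope $\delta(c_1)$ and dual $\cE(-c_1)$. Since $\omega_F=\cO_F(-2h)$, the dual of an aCM bundle is aCM. A sheaf is \emph{acyclic} if all its cohomology vanishes, including $H^0$. By the K\"unneth formula, $\cO_F(D)$ is acyclic if and only if some $d_i=-1$, and it has no higher cohomology if $D\ge-h$. The indices $i,j,l$ always satisfy $\{i,j,l\}=\{1,2,3\}$.

A bundle $\cE$ on $F$ is \emph{Ulrich} if $\cE(-h)$, $\cE(-2h)$ and $\cE(-3h)$ are acyclic. We use three standard general facts.

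\begin{itemize}
\item[(U)] An Ulrich bundle $\cE$ is initialized and aCM \cite[Proposition 2.1]{ESW}. It is semistable, and it is stable if and only if it is $\mu$--stable. If $0\ne\cL\subsetneq\cE$ has slope $\mu(\cE)$ and $\cE/\cL$ is torsion--free, then $\cL$ and $\cE/\cL$ are Ulrich bundles \cite[Theorem 2.9]{CH}.
\item[(M)] The $S$--equivalence classes of semistable sheaves with given rank and Chern classes have a projective moduli scheme, which is a good quotient of an open subset $R$ of a Quot scheme. If $\Ext^2(\cE,\cE)=0$, then $R$ is smooth at the points representing $\cE$. If moreover $\cE$ is stable, the moduli scheme is smooth at $[\cE]$ \cite[Proposition 2.2.8, Section 4.3, Corollary 4.5.2]{HL}.
\item[(Z)] In characteristic $0$, an injective dominant morphism of irreducible varieties is birational. If it is bijective and its target is smooth, it is an isomorphism, by Zariski's main theorem.
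\end{itemize}

The first lemma is a Riemann--Roch computation; compare \cite[Section 4]{CFM1}.

\begin{lemma}\label{lRR}
Let $\cE$ be an aCM bundle of rank $2$ with $h^0(\cE(-h))=h^0(\cE^\vee)=0$. Put $s:=\delta(c_1)$ and $b_i:=\alpha_j\alpha_l-\beta_i$. Then $\cE(-h)$ and $\cE(-2h)$ are acyclic, $h^0(\cE)=2s$, $h^0(\cE^\vee(h))=12-2s$, and
\begin{equation}\label{eqb}
b_1+b_2+b_3=s-2,\qquad \alpha_1b_1+\alpha_2b_2+\alpha_3b_3=\alpha_1\alpha_2\alpha_3 .
\end{equation}
Moreover, for every $T=(t_1,t_2,t_3)$,
\begin{equation}\label{eqRR}
\chi(\cE(T-h))=2t_1t_2t_3+\sum_i\alpha_it_jt_l+\sum_ib_it_i .
\end{equation}
\end{lemma}

\begin{proof}
We have $h^0(\cE(th))=0$ for $t\le-1$ and, by Serre duality, $h^3(\cE(th))=0$ for $t\ge-2$. Hence $\cE(-h)$ and $\cE(-2h)$ are acyclic, $h^0(\cE)=\chi(\cE)$, and $h^0(\cE^\vee(h))=-\chi(\cE(-3h))$.

The Todd class of $F$ is $\prod(1+h_i)=e^h$, so $\chi(\cE(T-h))=\int_F\ch(\cE)e^T$, where
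\[
\ch(\cE)=2+c_1+\sum_ib_ih_jh_l+\tfrac12\Big(\sum_i\alpha_ib_i-\alpha_1\alpha_2\alpha_3\Big)h_1h_2h_3 .
\]
The vanishing of $\chi$ for $T=0$ and $T=-h$ gives \eqref{eqb} and \eqref{eqRR}. In particular $\chi(\cE((t-1)h))=t(t+1)(2t+s-2)$. Now take $t=1$ and $t=-2$.
\end{proof}

\begin{lemma}\label{lVanishing}
If a bundle $\cG$ satisfies $h^2(\cG)=h^3(\cG(-h))=0$, then $h^2(\cG(D))=h^3(\cG(D))=0$ for all $D\ge0$.
\end{lemma}

\begin{proof}
Use the Euler sequences $0\to\cG(D-h_i)\to\cG(D)^{\oplus2}\to\cG(D+h_i)\to0$. A first induction gives $h^3(\cG(D))=0$ for $D\ge-h$. A second one then gives $h^2(\cG(D))=0$ for $D\ge0$.
\end{proof}

\section{Semistability in rank $2$}\label{sStability}

The three propositions of this section prove Theorem A. In the first one, (U) is applied as in \cite[Section 3]{CFM2}.

\begin{proposition}\label{pUlrich}
Let $\cE$ be an initialized aCM bundle of rank $2$ with $c_1=(2,2,2)$ or $(1,2,3)$. Then $\cE$ is Ulrich. If it is not $\mu$--stable, then either it is an extension \eqref{ext222} and $c_2=(2,2,4)$, after permuting the factors, or it is an extension \eqref{ext123} and $c_2=(4,1,2)$.

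Conversely, these extensions are strictly semistable Ulrich bundles. For each such pair $(c_1,c_2)$ they lie in a single $S$--equivalence class, which contains indecomposable bundles.
\end{proposition}

\begin{proof}
Since $c_1\ge h$, we have $h^0(\cE^\vee)\le h^0(\cE(-h))=0$. Lemma \ref{lRR} applies with $s=6$ and gives $h^3(\cE(-3h))=h^0(\cE^\vee(h))=0$. So $\cE$ is Ulrich.

If $\cE$ is not $\mu$--stable, then by (U) it is an extension of two Ulrich line bundles. Now $\cO_F(D)$ is Ulrich exactly when $D$ is a permutation of $(0,1,2)$. The only ways to write $c_1$ as a sum of two such triples are
\[
(2,2,2)=(2,0,1)+(0,2,1)\ \text{ and its permutations},\qquad (1,2,3)=(1,0,2)+(0,2,1).
\]
The products of the summands are $(2,2,4)$ and $(4,1,2)$ respectively, so $(c_1,c_2)$ determines the unordered pair of line bundles. In the first case a permutation exchanges the summands. In the second case an extension in the order opposite to \eqref{ext123} splits, because $h^1(\cO_F(-1,2,-1))=0$, so it can also be written in the form \eqref{ext123}.

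Conversely, an extension of Ulrich line bundles is Ulrich and strictly semistable, with these line bundles as Jordan--H\"older factors. Non--split extensions \eqref{ext222} and \eqref{ext123} exist, as $h^1(\cO_F(2,-2,0))=3$ and $h^1(\cO_F(1,-2,1))=4$. They are indecomposable: the summands of a decomposition would be the two factors, and since there are no non--zero maps between these, the sequence would split.
\end{proof}

The next argument is a standard restriction to a hyperplane section, in the spirit of splitting criteria such as \cite{Mad}.

\begin{proposition}\label{pSmall}
Let $\cE$ be an indecomposable initialized aCM bundle of rank $2$ with $c_1=0$ or $c_1=h_3$. Then $h^0(\cE(-D))=0$ whenever $\delta(D)\ge1$. Consequently $\cE$ is strictly $\mu$--semistable if $c_1=0$, and $\mu$--stable if $c_1=h_3$.
\end{proposition}

\begin{proof}
Suppose that $\delta(D)\ge1$ and that $\cE(-D)$ has a non--zero section. After enlarging $D$, its zero scheme $Z$ is empty or of pure dimension $1$. Choose a smooth hyperplane section $S$ with $Z\cap S$ finite, and consider the Koszul sequence
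\[
0\longrightarrow\cO_S(D-c_1)\longrightarrow\cE^\vee|_S\longrightarrow\cI_{Z\cap S|S}(-D)\longrightarrow0 .
\]
We have $h^1(\cE^\vee|_S)=0$ because $\cE^\vee$ is aCM. The classes $c_1-D-h$ and $-D$ have negative degree and $\omega_S=\cO_S(-h)$, so $h^2(\cO_S(D-c_1))=h^0(\cO_S(-D))=0$. Therefore
\[
h^0(\cO_{Z\cap S})\le h^1(\cI_{Z\cap S|S}(-D))=0 ,
\]
and $Z$ is empty. Thus $\cO_F(D)$ is a subbundle of $\cE$ with quotient $\cO_F(c_1-D)$.

Since $h^0(\cE)\ne0$, either $D\ge0$ or $c_1-D\ge0$. In the latter case $D=c_1$, because $\delta(c_1-D)\le0$. So $D\ge0$ in both cases. Then $h^1(\cO_F(2D-c_1))=0$ and $\cE$ splits, a contradiction. The last assertion follows, since for $c_1=0$ a section gives a subsheaf $\cO_F\subseteq\cE$ of slope $0$.
\end{proof}

\begin{proposition}\label{pDual}
The involution $\cE\mapsto\cE^\vee(h)$ exchanges the indecomposable initialized aCM bundles of rank $2$ with $c_1=(0,0,1)$ and those with $c_1=(2,2,1)$. In particular the latter are $\mu$--stable.
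\end{proposition}

\begin{proof}
In both cases $h^0(\cE^\vee)=h^0(\cE(-c_1))=0$, by Proposition \ref{pSmall} or because $c_1\ge h$. Lemma \ref{lRR} gives $h^0(\cE^\vee(h))=12-2s>0$. So $\cE^\vee(h)$ is initialized, and its first Chern class is $2h-c_1$.
\end{proof}

\section{Resolutions of Ulrich bundles on $F$}\label{sResolution}

\begin{proposition}\label{pResolution}
Every Ulrich bundle $\cE$ of rank $2$ with $c_1=(1,2,3)$ or $(2,2,2)$ has a resolution
\begin{equation}\label{eqRes}
0\longrightarrow\cA:=\bigoplus_i\cO_F(h_i)^{\oplus a_i}\overset{\varphi}{\longrightarrow}\cB:=\bigoplus_i\cO_F(h-h_i)^{\oplus b_i}\longrightarrow\cE\longrightarrow0 .
\end{equation}
The possibilities are the following, up to permutations when $c_1=(2,2,2)$:
\[
\begin{array}{c|c|c|c}
c_1&(a_1,a_2,a_3)&(b_1,b_2,b_3)&c_2\\ \hline
(1,2,3)&(1,0,1)&(2,2,0)&(4,1,2)\\
(1,2,3)&(0,2,0)&(3,0,1)&(3,3,1)\\
(2,2,2)&(0,1,1)&(2,1,1)&(2,3,3)\\
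(2,2,2)&(0,0,2)&(2,2,0)&(2,2,4)
\end{array}
\]
\end{proposition}

\begin{proof}
For $I\subseteq\{1,2,3\}$ put $h_I:=\sum_{i\in I}h_i$. The diagonal of $F\times F$ is the complete intersection of three divisors, one for each factor. Its Koszul resolution has terms $\bigoplus_{\#I=p}\cO_F(-h_I)\boxtimes\cO_F(-h_I)$. Tensor it with $\cE(-h)\boxtimes\cO_F(h)$ and push forward to the second copy of $F$. We obtain a spectral sequence
\[
E_1^{-p,q}=\bigoplus_{\#I=p}H^q(\cE(-h-h_I))\otimes\cO_F(h-h_I),
\]
converging to $\cE$ in degree $0$ and to zero in the other degrees.

The terms with $p=0$, $p=3$ or $q=0$ vanish because $\cE$ is Ulrich. Those with $q\ge2$ vanish by Lemma \ref{lVanishing} applied to $\cE(-2h)$. Only $E_1^{-2,1}$ and $E_1^{-1,1}$ remain, and they give \eqref{eqRes}. By \eqref{eqRR} and \eqref{eqb}, the multiplicities are
\[
-\chi(\cE(-h-h_i))=b_i,\qquad a_i=-\chi(\cE(-h-h_j-h_l))=b_j+b_l-\alpha_i=4-\alpha_i-b_i,
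\]
where $b_i=\alpha_j\alpha_l-\beta_i$ as in Lemma \ref{lRR}.

So the $b_i$ are non--negative with sum $4$. If $c_1=(2,2,2)$, then $b_i=2-a_i\le2$. If $c_1=(1,2,3)$, then \eqref{eqb} gives $b_2+2b_3=2$. The table follows.
\end{proof}

Fix a row of the table. A map $\varphi\colon\cA\to\cB$ is a $4\times2$ matrix, whose rows and columns are grouped into blocks of isomorphic line bundles. An entry $\cO_F(h_i)\to\cO_F(h_i+h_j)$ is a linear form on the $j$--th factor, and an entry $\cO_F(h_i)\to\cO_F(h_j+h_l)$ is zero. The automorphisms of $\cA$ and $\cB$ act by constant column and row operations within the blocks. We call two matrices \emph{equivalent} if they differ by such operations. We call $\varphi$ \emph{admissible} if it has rank $2$ at every point of $F$, that is, if its cokernel is a bundle of rank $2$.

\begin{lemma}\label{lMatrix}
Let $\varphi$ be admissible and let $\cE:=\coker\varphi$.
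\begin{enumerate}
\item The Chern classes of $\cE$ are those in the table. If $\cE^\vee(h)$ is acyclic, then $\cE$ is Ulrich. This is always the case for $c_1=(2,2,2)$.
\item $\Ext^2(\cE,\cE)=0$.
\item An admissible matrix has cokernel isomorphic to $\cE$ if and only if it is equivalent to $\varphi$.
\item If the non--zero entries of some column of $\varphi$ lie in one block of rows, then $\cE$ is not $\mu$--stable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) From \eqref{eqRes} we get $\alpha_i=b_j+b_l-a_i$ and $\ch_2(\cE)=\sum b_ih_jh_l$, as required. The twists of $\cA$ and $\cB$ by $-h$ and $-2h$ are acyclic, hence so are those of $\cE$. Finally, $\cE(-3h)$ is Serre dual to $\cE^\vee(h)$, which equals $\cE(-h)$ if $c_1=2h$.

(2) and (3) The difference of any two of the classes $h_i$, $h-h_i$ is $\ge-h$. So there are no higher Ext groups between summands of $\cA\oplus\cB$. It follows that $\Ext^1(\cA,\cE)=\Ext^2(\cB,\cE)=0$, which gives (2). Since $\Hom(\cB,\cA)=\Ext^1(\cB,\cA)=0$, a map between two cokernels lifts uniquely to the resolutions. This gives (3).

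(4) The column is a nowhere vanishing map $\cO_F(h_i)\to\cO_F(h_i+h_j)^{\oplus b_l}$. After row operations, its only non--zero entries are the two coordinates of the $j$--th factor. The corresponding map $\cO_F(h_i+h_j)^{\oplus2}\to\cE$ is non--zero, because $\Hom(\cB,\cA)=0$. By the Euler sequence it factors through $\cO_F(h_i+2h_j)$, whose slope is $6=\mu(\cE)$.
\end{proof}

\section{Moduli spaces in the Ulrich cases}\label{sUlrich}

Let $c_1=(1,2,3)$ or $(2,2,2)$. Being an Ulrich bundle is an open condition, and by (U) it depends only on the $S$--equivalence class. It therefore defines an open subscheme of the moduli scheme in (M). By Proposition \ref{pUlrich} this subscheme is $\cM(c_1,c_2)$. It is empty unless $c_2$ appears in the table. By (M) and Lemma \ref{lMatrix}(2), it is reduced, and smooth at the stable points.

We denote by $x=(x_0,x_1)$, $y=(y_0,y_1)$, $z=(z_0,z_1)$ the coordinates on the three factors of $F$.

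\begin{proposition}\label{pPoint}
The space $\cM((1,2,3),(4,1,2))$ is one strictly semistable point.
\end{proposition}

\begin{proof}
Since $b_3=0$, the column of $\cO_F(h_1)$ has non--zero entries only in the block $\cO_F(h_1+h_3)^{\oplus2}$. By Lemma \ref{lMatrix}(4) no bundle is $\mu$--stable. Now apply Proposition \ref{pUlrich}.
\end{proof}

In the next two cases all the bundles are $\mu$--stable by Proposition \ref{pUlrich}, so the moduli spaces are smooth. By (Z), it is enough to find a bijective morphism onto each of them from the stated variety.

\begin{proposition}\label{p331}
$\cM((1,2,3),(3,3,1))\cong\PGL_2$.
\end{proposition}

\begin{proof}
Here $\varphi\colon\cO_F(h_2)^{\oplus2}\to\cO_F(h_2+h_3)^{\oplus3}\oplus\cO_F(h_1+h_2)$ has three rows $(f_r,g_r)$ of linear forms in $z$, and a last row of linear forms in $x$. The entries of the last row are linearly independent: otherwise a column operation would make one of them zero, contradicting stability by Lemma \ref{lMatrix}(4). So we may assume that the last row is $(x_0,x_1)$. This row is surjective with kernel $\cO_F(h_2-h_1)$, and \eqref{eqRes} reduces to
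\begin{equation}\label{eqNet}
0\longrightarrow\cO_F(h_2-h_1)\xrightarrow{(q_1,q_2,q_3)}\cO_F(h_2+h_3)^{\oplus3}\longrightarrow\cE\longrightarrow0,\qquad q_r:=x_1f_r-x_0g_r .
\end{equation}

The $q_r$ are forms of bidegree $(1,1)$ without common zero on the quadric $Q=\bP^1\times\bP^1\subseteq\bP^3$ with coordinates $x,z$. Two such forms always have a common zero, so the $q_r$ span a base--point--free net $N$. Clearly $N$ determines $\cE$. The $q_r$ are the $2\times2$ minors of $\varphi$ involving the last row, so $\cE$ determines $N$ by Lemma \ref{lMatrix}(3).

Conversely, a basis of any base--point--free net can be written as $q_r=x_1f_r-x_0g_r$, and this gives an admissible $\varphi$. By \eqref{eqNet}, the bundle $\cE^\vee(h)=\cE(0,-1,-2)$ is resolved by the acyclic bundles $\cO_F(-1,0,-2)$ and $\cO_F(0,0,-1)^{\oplus3}$. Hence $\cE$ is Ulrich by Lemma \ref{lMatrix}(1).

A net consists of the planes through a point of $\bP^3$, and it is base--point--free exactly when that point is not on $Q$. Choosing bases of the nets locally in families, we get a bijective morphism from $\bP^3\setminus Q\cong\PGL_2$ onto the moduli space.
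\end{proof}

Up to a twist, the bundles \eqref{eqNet} are the pull--backs of the tangent bundle of $\bP^2$ under $F\to Q\to\bP^2$, the second map being a linear projection. These pull--backs also occur in the study of globally generated bundles in \cite[Section 3]{BHM}.

\begin{proposition}\label{p233}
$\cM((2,2,2),(2,3,3))\cong\PGL_2\times((\bP^1\times\bP^1)\setminus\Delta)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lMatrix}, the points of the moduli space are the equivalence classes of admissible matrices of linear forms
\[
\varphi=\begin{pmatrix}f_0(z)&g_0(y)\\ f_1(z)&g_1(y)\\ 0&v(x)\\ u(x)&0\end{pmatrix}.
\]
The first two rows form one block; the other rows and the columns can only be rescaled. Put $q:=f_0g_1-f_1g_0$.

The matrix is admissible if and only if each of the pairs $(f_0,f_1)$, $(g_0,g_1)$, $(u,v)$ is linearly independent. Indeed, if one of the first two pairs has a common zero, then a column vanishes somewhere on $F$. If $u,v$ have a common zero, then the rank drops on the non--empty set $u=v=q=0$. If no pair has a common zero, then at each point both columns are non--zero and so is one of $u,v$, so the rank is $2$.

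Thus $q$ is a non--degenerate bilinear form in $y,z$, and $\varphi$ defines a point
\[
([q],[u],[v])\in\PGL_2\times((\bP^1\times\bP^1)\setminus\Delta)
\]
which depends only on its equivalence class. Row operations give $(f_0,f_1)=(z_0,z_1)$, and then giving $\varphi$ is the same as giving $(q,u,v)$. Rescaling the second column and the last two rows rescales $q,u,v$ independently. So the equivalence classes correspond bijectively to the triples $([q],[u],[v])$. Local choices of representatives $q,u,v$ give families of bundles, so the map from triples to the moduli space is a morphism.
\end{proof}

\begin{proposition}\label{p224}
The space $\cM((2,2,2),(2,2,4))$ is irreducible. It has exactly one strictly semistable point, and it is smooth elsewhere.
\end{proposition}

\begin{proof}
The second assertion follows from Proposition \ref{pUlrich} and the smoothness at stable points. In particular the space is non--empty. By Proposition \ref{pResolution} and Lemma \ref{lMatrix}(1), it is the image of the open set of admissible matrices in the vector space $\Hom(\cA,\cB)$.
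\end{proof}

\section{Moduli spaces in the non--Ulrich cases}\label{sNonUlrich}

Let $c_1=(0,0,1)$ or $(2,2,1)$. Since $\delta(c_1)$ is odd, semistable sheaves are $\mu$--stable. A $\mu$--stable aCM bundle $\cE$ satisfies the hypotheses of Lemma \ref{lRR}, because $\cE(-h)$ and $\cE^\vee$ have negative slope; in particular it is initialized. So $\cM(c_1,c_2)$ is the locus of locally free aCM sheaves in the moduli scheme, which is open by semicontinuity.

The extensions \eqref{eqLine} below appear in \cite[Section 7]{CFM2}. We show directly that every bundle is one of them.

\begin{proposition}\label{pLine}
The space $\cM(c_1,c_2)$ is isomorphic to $\bP^1$ for the classes listed in Theorem B(1), and is empty otherwise.
\end{proposition}

\begin{proof}
The involution of Proposition \ref{pDual} is defined on families, so it induces isomorphisms of moduli spaces. For $c_1=h_3$ it sends $\cE$ to $\cE(h_1+h_2)$, which adds $(1,1,2)$ to $c_2$. We may therefore assume $c_1=h_3$.

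Let $[\cE]\in\cM(h_3,c_2)$. By \eqref{eqb}, $\beta_3=0$ and $\beta_1+\beta_2=1$. By stability a non--zero section of $\cE$ does not vanish on a divisor, so $\beta_i=c_2h_i\ge0$. Exchanging $h_1$ and $h_2$ if necessary, we get $c_2=(1,0,0)$.

Formula \eqref{eqRR} with $T=(1,2,0)$ gives $\chi(\cE(h_2-h_3))=1$. Lemma \ref{lVanishing}, applied to $\cE(-h)$, gives $h^2(\cE(h_2-h_3))=0$. So $\cE(h_2-h_3)$ has a non--zero section. It does not vanish on a divisor, by stability, and $c_2(\cE(h_2-h_3))=0$. Hence it vanishes nowhere, and we obtain a non--split sequence
\begin{equation}\label{eqLine}
0\longrightarrow\cO_F(h_3-h_2)\longrightarrow\cE\longrightarrow\cO_F(h_2)\longrightarrow0 .
\end{equation}

Conversely, a non--split extension \eqref{eqLine} is aCM, because both line bundles are. It is also $\mu$--stable. Indeed, a subsheaf $\cO_F(D)$ with $\delta(D)\ge1$ would map non--trivially to $\cO_F(h_2)$, which would force $D=h_2$ and split the sequence.

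Since $h^0(\cE(h_2-h_3))=1$, the bundle determines its extension class in $H^1(\cO_F(0,-2,1))\cong k^2$ up to a scalar. So the universal extension gives a bijective morphism $\bP^1\to\cM(h_3,c_2)$. Finally, $\cE\otimes\cE^\vee$ has a filtration with quotients $\cO_F$ and $\cO_F(\pm(0,-2,1))$, none of which has $H^2$. The moduli space is thus smooth by (M), and the morphism is an isomorphism by (Z).
\end{proof}

\section{Rationality of the remaining moduli space}\label{sRational}

Only the dimension and the rationality of $\cM:=\cM((2,2,2),(2,2,4))$ remain to be established. They follow from the classical description of a general pair of $2\times2$ matrices, up to conjugation, by five invariants (see e.g.\ \cite{Pr}). We include the short argument.

\begin{proposition}\label{pRational}
The space $\cM$ is birational to $\bA^5$.
\end{proposition}

\begin{proof}
Here $\varphi\colon\cO_F(h_3)^{\oplus2}\to\cO_F(h_2+h_3)^{\oplus2}\oplus\cO_F(h_1+h_3)^{\oplus2}$ consists of a $2\times2$ block linear in $y$ and a $2\times2$ block linear in $x$. For general $\varphi$ the coefficient matrices of $y_0$ and $x_0$ are invertible. Row operations then bring $\varphi$ to the form
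\[
\begin{pmatrix}y_0\,\mathrm{Id}-y_1Y\\ x_0\,\mathrm{Id}-x_1X\end{pmatrix},
\]
where $X,Y$ are constant $2\times2$ matrices. Such a matrix is admissible exactly when $X$ and $Y$ have no common eigenvector. Two such matrices are equivalent exactly when the pairs $(X,Y)$ are simultaneously conjugate.

Let $W\subseteq\bA^8$ be the dense open set of pairs with no common eigenvector for which $X$ has distinct eigenvalues. By Lemma \ref{lMatrix} we obtain a dominant morphism $m\colon W\to\cM$ whose non--empty fibres are the conjugacy classes. Define also
\[
\tau\colon W\longrightarrow\bA^5,\qquad (X,Y)\longmapsto(\tr X,\ \det X,\ \tr Y,\ \tr XY,\ \det Y).
\]
For either ordering $\lambda,\lambda'$ of the eigenvalues of $X$, a pair in $W$ is conjugate to
\[
X=\begin{pmatrix}\lambda&0\\0&\lambda'\end{pmatrix},\qquad Y=\begin{pmatrix}p&1\\ r&p'\end{pmatrix},\qquad \lambda\ne\lambda',\quad r\ne0 ,
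\]
and then $\tau=(\lambda+\lambda',\ \lambda\lambda',\ p+p',\ \lambda p+\lambda'p',\ pp'-r)$. From these values one solves successively for $\{\lambda,\lambda'\}$, for $(p,p')$ and for $r$. So $\tau$ is dominant, and its non--empty fibres are also the conjugacy classes.

The image of $(m,\tau)\colon W\to\cM\times\bA^5$ contains a dense open subset $\Gamma$ of its closure, which is irreducible. Both projections $\Gamma\to\cM$ and $\Gamma\to\bA^5$ are injective and dominant, hence birational by (Z).
\end{proof}

Part (1) of Theorem B is Proposition \ref{pLine}. Part (2) follows from Propositions \ref{pPoint} and \ref{p331}, and part (3) from Propositions \ref{p233}, \ref{p224} and \ref{pRational}.

\end{document}
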